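\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ext}{{\textstyle\bigwedge^{\!2}}}
\newcommand{\Sym}{\mathrm{Sym}^2}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\p}[1]{\widehat{#1}}

\title{Simple homotopy types of $4$--manifolds from trisection diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Florens and Moussard read the abelian twisted homology, Reidemeister torsion and intersection form of a closed oriented smooth $4$--manifold $X$ from three Lagrangians in the twisted homology of a trisection surface. We recover the whole simple homotopy type. For every fundamental group $\pi$, the (simple) homotopy type of $X$ is equivalent to the stable (simple) isomorphism class of the data induced by the diagram on an extension of $\pi$ by a nilpotent group of class two. If $\pi$ has no element of order two and $H_6(\pi;\Z/2)=0$, the three Lagrangians over $\Z[\pi]$ already form a complete invariant. For $\pi=(\Z/2)^3$, we construct an automorphism of the Lagrangian data which is induced by no map.
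\vspace{1ex}

\noindent \textbf{MSC 2020}: 57K40 57Q10 55P15
\end{abstract}

\maketitle

\section{Introduction}

Every closed oriented smooth $4$--manifold $X$ is described by a trisection diagram, that is, by three systems of curves on a surface $\Sigma$, as shown by Gay and Kirby \cite{GK}. Abrams, Gay and Kirby \cite{AGK} proved that the three normal subgroups of $\pi_1(\Sigma)$ generated by these systems, taken up to stabilization, are equivalent to the diffeomorphism type of $X$. It is natural to ask what remains of $X$ when these subgroups are linearized.

Feller, Klug, Schirmer and Zemke \cite{FKSZ} obtained the homology and the intersection form of $X$ from the three Lagrangians spanned by the curves in $H_1(\Sigma;\Z)$. Florens and Moussard \cite{FM} twisted the coefficients by a morphism to a free abelian group, and obtained the twisted homology, the Reidemeister torsion and the twisted intersection form. These computations were extended to manifolds with boundary by Tanimoto \cite{Ta} and by Moussard and Schirmer \cite{MS}, who also treat multisections. The untwisted homology was extended to higher dimensions in \cite{BCGM}. Each of these results extracts particular invariants of the simple homotopy type.

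In this paper, we obtain the simple homotopy type itself, together with a converse. Let $F$ be the fundamental group of the punctured surface and $R$ the kernel of $F\to\pi=\pi_1(X)$. The Lagrangians over $\Z[\pi]$ record the diagram in $F/[R,R]$. We show that the next quotient $F/[R,[R,R]]$ remembers exactly the simple homotopy type of $X$, with no hypothesis on $\pi$. We then compute the group containing the obstruction to passing from the first quotient to the second. It is $H_6(\pi;\Z/2)$ when $\pi$ has no element of order two, so that the Lagrangians are a complete invariant for a large class of groups. An example shows that the obstruction does not always vanish.

Complete homotopy invariants of another kind are known. Hambleton and Kreck \cite{HK} and, in general, Baues and Bleile \cite{BB} use the Postnikov $2$--type together with a class in its fourth homology group. The latter authors also show that chain complexes with a diagonal suffice up to $2$--torsion. These invariants are not read on a diagram, and they do not record Whitehead torsion. For trisections, the closest result is that of Lambert-Cole \cite{LC}: homeomorphic simply connected manifolds with $(g;k,0,0)$--trisections differ by a regluing in the Johnson kernel. Our main tool is a formula of Ellis and Mikhailov \cite{EM} for the third homotopy group of a colimit of classifying spaces. The way we correct maps on $3$--cells follows \cite{HK,BB}. The computation leading to $H_6(\pi;\Z/2)$ is modelled on the work of Kuz'min and St\"ohr on the torsion of $F/[[R,R],F]$, see \cite{St} and the references there.

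\subsection*{Plan of the paper.}
Section~\ref{secstat} contains the statements and Section~\ref{secprelim} the preliminaries. In Section~\ref{secmaps}, we represent maps of $4$--manifolds by homomorphisms of surface groups. The obstruction is defined and studied in Section~\ref{secobs}, and the classification theorems are proved in Section~\ref{secproofs}. Section~\ref{secex} gives the example.

\subsection*{Conventions.}
Manifolds are smooth, connected and oriented. We write $[a,b]=aba^{-1}b^{-1}$ and $\gamma_3R=[R,[R,R]]$. We set $\Lambda=\Z[\pi]$, with augmentation ideal $I$, and $M_\pi=M/IM$ for a left $\Lambda$--module $M$. Tensor products and exterior and symmetric squares are taken over $\Z$, with the diagonal action, and $m\mapsto m\tr$ exchanges the two factors. Whitehead's quadratic functor is $\Gamma$, and $q:M\to\Gamma(M)$ is the universal quadratic map. The letters $i,j,k$, when used together, are the three elements of $\{1,2,3\}$. Primes refer to a second manifold or diagram.

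\section{Statement of the results} \label{secstat}

Let $X=X_{12}\cup X_{23}\cup X_{31}$ be a trisection of a closed $4$--manifold. The $X_{ij}$ are $4$--dimensional $1$--handlebodies, possibly of different genera, and $\partial X_{ij}=Y_i\cup_\Sigma Y_j$, where $Y_1,Y_2,Y_3$ are handlebodies bounded by the central surface $\Sigma$. A diagram $\cD$ consists of $\Sigma$ with a system of meridians for each $Y_i$. The orientation of $X$ is given by that of $\Sigma$ and by the numbering. A \emph{stabilization} of $\cD$ is a connected sum with genus one diagrams of $S^4$.

\subsection{The algebraic data}

Remove a small ball centered on $\Sigma$, away from the curves. This leaves $\p X$ and $\p\Sigma$. Fix $\star\in\partial\p\Sigma$, set $F=\pi_1(\p\Sigma,\star)$, and let $\zeta\in F$ be the boundary loop. Let $R_i$ be the normal closure of the $i$--th system of curves and $R=R_1R_2R_3$, so that $\pi=\pi_1(X)=F/R$. For $J\subsetneq\{1,2,3\}$, the group $F_J=F/\prod_{j\in J}R_j$ is free: it is the fundamental group of $\p\Sigma$, $Y_i$ or $X_{ij}$.

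Set $V=H_1(\p\Sigma,\star;\Lambda)$, and let $\partial:V\to H_0(\star;\Lambda)=\Lambda$ be the boundary map. Let $z\in V$ be the class of $\zeta$ and $L_i\subset V$ the submodule generated by the $i$--th system. Let $\langle\cdot,\cdot\rangle:V\times V\to\Lambda$ be the equivariant intersection form, computed after pushing the base point of one argument along the boundary, see \cite{Tu} and Subsection~\ref{subform}.

\begin{definition}
The \emph{Lagrangian triple} of $\cD$ is $\cT=(\pi,V,\partial,\langle\cdot,\cdot\rangle,L_1,L_2,L_3)$. The \emph{class two reduction} of $\cD$ is the group $F/\gamma_3R$, together with the images of $R_1,R_2,R_3$ and $\zeta$.
\end{definition}

Isomorphisms are required to preserve all the data. An isomorphism of class two reductions induces one of Lagrangian triples, see Lemma~\ref{lemobs}.

The module $V_J=V/\sum_{j\in J}L_j$ is free, and any basis of $F_J$ gives a basis of $V_J$. We obtain a based complex $C$, in degrees $3$ to $0$:
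$$0\to V\xrightarrow{d_3}V_1\oplus V_2\oplus V_3\xrightarrow{d_2}V_{12}\oplus V_{23}\oplus V_{31}\xrightarrow{d_1}\Lambda\to0,$$
where $d_3v=(v,v,v)$, $d_2(v_1,v_2,v_3)=(v_1-v_2,v_2-v_3,v_3-v_1)$, and $d_1$ is given by $\partial$ on each summand. It is a variant of the complexes of \cite{FM,MS}.

\begin{proposition} \label{propcomplex}
The complex $C$ is simple chain equivalent to $C_*(\p X;\Lambda)$. One gets $C_*(X;\Lambda)$ by adding a generator of degree $4$ with boundary $z$. In particular,
$$\pi_2(X)\simeq\frac{L_1\cap(L_2+L_3)}{(L_1\cap L_2)+(L_1\cap L_3)}.$$
\end{proposition}

The \emph{torsion} of an isomorphism of Lagrangian triples, or of class two reductions, is the Whitehead torsion of the induced isomorphism $C\to C'$. The isomorphism is \emph{simple} if its torsion vanishes.

\subsection{Homotopy types}

Let $X$ and $X'$ be closed $4$--manifolds with diagrams $\cD$ and $\cD'$. For $\tau\in\mathrm{Wh}(\pi')$, consider the following assertions.
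\begin{enumerate}
\item[(H)] There is an orientation preserving homotopy equivalence $X\to X'$ with Whitehead torsion $\tau$.
\item[(N)] After stabilizations, there is an isomorphism with torsion $\tau$ between the class two reductions of $\cD$ and $\cD'$.
\item[(L)] After stabilizations, there is an isomorphism with torsion $\tau$ between the Lagrangian triples of $\cD$ and $\cD'$.
\end{enumerate}

\begin{theorem} \label{thmain}
For every fundamental group, {\rm(H)} and {\rm(N)} are equivalent, and they imply {\rm(L)}. In particular, $X$ and $X'$ are orientation preserving (simple) homotopy equivalent if and only if their class two reductions are stably (simply) isomorphic.
\end{theorem}

\begin{theorem} \label{thlinear}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\pi$ has no element of order two and $H_6(\pi;\Z/2)=0$;
\item[(b)] $\Gamma(\pi_2(X))_\pi$ has no element of order two.
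\end{enumerate}
Then every isomorphism $\cT\to\cT'$ is induced, on chain complexes and up to chain homotopy, by an orientation preserving homotopy equivalence $X\to X'$. Hence {\rm(H)}, {\rm(N)} and {\rm(L)} are equivalent.
\end{theorem}

Condition (a) holds for the finite groups of odd order and for all groups of homological dimension at most $5$. These include the torsion free $3$--manifold groups and the groups of aspherical manifolds of dimension $4$ or $5$. They also include $\Z^n$ for $n\leq5$, in which case $V$ and the $L_i$ are modules considered in \cite{FM}. Condition (b) holds when $\pi$ is finite and its Sylow $2$--subgroup is abelian with at most two generators, by \cite{KPR}.

The first conclusion of Theorem~\ref{thlinear} is false in general.

\begin{theorem} \label{thex}
There are a trisected $4$--manifold $X$ with $\pi=(\Z/2)^3$ and an automorphism of its Lagrangian triple, equal to the identity on $\pi$, whose action on $C_*(X;\Lambda)$ is not chain homotopic to that of any based self-map of $X$. This automorphism does not lift to the class two reduction.
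\end{theorem}

Two questions are left open. We do not know whether the condition on $H_6$ can be removed from (a). Nor do we know whether the bare implication (L)$\Rightarrow$(H) fails for some group: Theorem~\ref{thex} only shows that a given isomorphism need not be realized. Compare the question on quadratic $2$--types in \cite{KPR}.

\subsection{Degree one maps}

Theorem~\ref{thmain} rests on a $4$--dimensional analogue of Waldhausen's theorem \cite{Wa} on degree one maps and Heegaard splittings.

\begin{theorem} \label{thdegree}
Let $h:X\to X'$ be a map of degree one. After a stabilization of $\cD$, there is a homomorphism $\psi:F\to F'$ with $\psi(R_i)\subset R_i'$ for all $i$ and $\psi(\zeta)=\zeta'$, which induces the restriction of $h$ to $\p X$ up to homotopy. Conversely, any such homomorphism comes from a degree one map.
\end{theorem}

\section{Preliminaries} \label{secprelim}

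\subsection{Triads}

A \emph{triad} $\bF=(F;R_1,R_2,R_3)$ is a finitely generated free group with three normal subgroups, such that $F_J$ is free for all $J\subsetneq\{1,2,3\}$. A \emph{morphism} is a homomorphism $\psi:F\to F'$ with $\psi(R_i)\subset R_i'$. We keep the notation $R,\pi,\Lambda,C$, with $V_J=H_1(BF_J,\star;\Lambda)$.

Let $D:F\to V$ be the Fox derivative, so that $D(uv)=Du+uDv$ and $\partial Du=u-1$. We have $L_i=D(R_i)$, and $D$ identifies $R/[R,R]$ with $N=\ker\partial=L_1+L_2+L_3$. The Magnus embedding $u\mapsto(Du,u)$ identifies $F/[R,R]$ with $\{(v,g)\in V\rtimes\pi\mid\partial v=g-1\}$. The same holds for each $F_J$. In particular $N_J=N/\sum_{j\in J}L_j$ is the abelianization of the image of $R$ in $F_J$, and it is free abelian. We set $P_k=L_i\cap L_j$.

A \emph{linear morphism} is a map $f:V\to V'$, semilinear over a homomorphism $\varphi:\pi\to\pi'$, such that $\partial'f=\varphi\partial$ and $f(L_i)\subset L_i'$. It induces a chain map $C(f)$. A morphism $\psi$ induces a linear morphism $f$ by $fD=D\psi$; we then say that $\psi$ \emph{lifts} $f$.

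Let $\Delta$ be a triangle with vertices $1,2,3$, and $\Delta_J$ the face spanned by the vertices not in $J$. Glue the spaces $BF_J\times\Delta_J$ using the maps $BF_J\to BF_{J'}$ for $J\subset J'$, and collapse $\star\times\Delta$. The resulting based space $X(\bF)$ is the homotopy colimit of the $BF_J$, and it is functorial in $\bF$. Let $X^{(p)}$ be the union of the pieces with $|J|\geq3-p$. Replace each $BF_J$ by a bouquet of circles. One sees that, up to homotopy, $X^{(p)}$ is obtained from $X^{(p-1)}$ by attaching $p$--cells indexed by bases of the $F_J$ with $|J|=3-p$. Thus $X(\bF)$ is a $3$--complex with fundamental group $\pi$, whose cellular chain complex is naturally $C$.

Set $A=\pi_2(X(\bF))=H_2(C)$. Given a $2$--cycle $(v_1,v_2,v_3)$, there is $v\in V$ lifting both $v_2$ and $v_3$, since they agree in $V_{23}$. So the cycle is homologous to one of the form $(v_1',0,0)$, where $v_1'$ vanishes in $V_{12}$ and $V_{31}$. It follows that the map
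\begin{equation}\label{eqZ}
Z=\{l\in L_1\oplus L_2\oplus L_3\mid l_1+l_2+l_3=0\}\longrightarrow A,\qquad l\mapsto[l]=[(l_2,0,0)],
\end{equation}
is onto. Its kernel consists of the $l$ with $l_2\in P_1+P_3$, that is, of the triples $(p_3-p_2,p_1-p_3,p_2-p_1)$ with $p_k\in P_k$.

\begin{proof}[Proof of Proposition \ref{propcomplex}]
The manifold $\p X$ is the union of $\p\Sigma\times\Delta$, of thickenings of the $Y_i$ along the edges of $\Delta$, and of the $X_{ij}$ at the vertices. All these pieces are aspherical, so $\p X\simeq X(\bF)$. Free groups have trivial Whitehead groups, so each piece is simple homotopy equivalent to a bouquet, whichever basis is used. The sum formula for Whitehead torsion \cite{Co} gives the first assertion. The top cell is identified in the next subsection, and the formula for $\pi_2$ follows from \eqref{eqZ}.
\end{proof}

\subsection{The third homotopy group}

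Set
$$\Omega=R_1\cap R_2\cap R_3,\qquad\Xi=[R_2\cap R_3,R_1]\,[R_3\cap R_1,R_2]\,[R_1\cap R_2,R_3].$$
The space of the triad $(\Z;\Z,\Z,\Z)$ is $S^3$. An element $w\in\Omega$ defines a morphism from this triad to $\bF$, hence a class $\rho(w)\in\pi_3(X(\bF))$.

\begin{theorem}[Ellis--Mikhailov \cite{EM}] \label{thEM}
The map $\rho$ induces an isomorphism $\Omega/\Xi\to\pi_3(X(\bF))$.
\end{theorem}

The isomorphism of \cite[Section~2]{EM} is built from the exact sequences of a cube of fibrations, so it is natural in $\bF$. Naturality applied to $(\Z;\Z,\Z,\Z)\to\bF$ shows that it is $\rho$, up to sign.

For a diagram, the trisection cuts the sphere $\partial\p X$ into the circle $\partial\p\Sigma$, three disks and three balls. This sphere therefore represents $\rho(\zeta)$, and
\begin{equation}\label{eqtop}
X\simeq X(\bF)\cup_{\rho(\zeta)}e^4.
\end{equation}
By naturality, the Hurewicz image of $\rho(w)$ in $H_3(C)\subset V$ is $Dw$. Whitehead's exact sequence \cite{Wh2} for the universal cover reads $0\to\Gamma(A)\to\pi_3(X(\bF))\to H_3(C)\to0$, where $q(a)$ maps to the composite of $a$ with the Hopf map. Hence $\rho$ identifies
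\begin{equation}\label{eqGamma}
(\Omega\cap[R,R])/\Xi=\Gamma(A).
\end{equation}

\subsection{The intersection form} \label{subform}

Endow $V\times\pi\times(V\otimes V)_\pi$ with the product
$$(v,g,m)(v',g',m')=(v+gv',\,gg',\,m+m'+v\otimes gv').$$
This is a central extension of $V\rtimes\pi$. The homomorphism $u\mapsto(Du,u)$ lifts to it since $F$ is free, and the restriction of the lift to $[F,F]$ is canonical. Let $\Theta:[F,F]\to(V\otimes V)_\pi$ be its last coordinate. It is natural for morphisms. For $r,r'\in R$, $w\in[R,R]$ and $u\in[F,F]$, we have
\begin{equation}\label{eqTheta}
\Theta([r,r'])=Dr\otimes Dr'-Dr'\otimes Dr,\qquad\Theta(wu)=\Theta(w)+\Theta(u).
\end{equation}

For a diagram, set $\theta=\Theta(\zeta)$. The last coordinate of a lift is a $1$--cochain of $F$ with coboundary $-D\cup D$. So $\theta$ is, up to sign, the value of $D\cup D$ on the fundamental class of $\p\Sigma$. By Poincar\'e--Lefschetz duality, the intersection form is the inverse of $\theta$. We fix the conventions as follows: for $\xi\in\mathrm{Hom}_\Lambda(V,\Lambda)$, we have $\xi=\langle u,\cdot\rangle$ if and only if $(\xi\otimes1)\theta=u$ in $(\Lambda\otimes V)_\pi=V$.

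Given $i$, choose a basis $(x_n,y_n)$ of $F$ such that $\zeta=\prod[x_n,y_n]$ and the $x_n$ normally generate $R_i$. A direct computation gives
\begin{equation}\label{eqz}
z=\sum_n(1-y_n)Dx_n,\qquad\theta\equiv\sum_n\big(y_nDx_n\otimes Dy_n-Dy_n\otimes y_nDx_n\big)\mod L_i\otimes L_i.
\end{equation}
Thus the form is nonsingular and $L_i^\perp=L_i$. On the subgroup defined by $\partial v=g-1$, the functions $m+m\tr-v\otimes v$ and $(\partial\otimes1)m+v$ are homomorphisms, so they vanish on commutators. Hence $\theta+\theta\tr=z\otimes z$ and $(\partial\otimes1)\theta=-z$, which gives
$$\langle z,\cdot\rangle=-\partial,\qquad\langle v,u\rangle+\overline{\langle u,v\rangle}=\partial u\,\overline{\partial v}.$$
In particular, an isomorphism of Lagrangian triples preserves $z$, and the form is skew-hermitian as soon as one argument lies in $N$.

\subsection{Genus one diagrams} \label{subgenusone}

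Take $F$ free on $a,b$ and $\zeta=[a,b]$. In the diagram $\cS_k$ of $S^4$, the subgroups $R_i=R_j$ are normally generated by $a$, and $R_k$ by $b$. In the diagrams $\mathcal P$ and $\overline{\mathcal P}$ of the two oriented projective planes, $R_1,R_2,R_3$ are normally generated by $a,b,ab$ and by $b,a,ab$ respectively.

A connected sum with one of these diagrams replaces $F$ by its free product with the free group on $a,b$, and $\zeta$ by $\zeta[a,b]$. It adds to the Lagrangian triple an orthogonal summand $\Lambda Da\oplus\Lambda Db$, on which $\partial=0$ and $\theta=Da\otimes Db-Db\otimes Da$. We denote by $p$ the morphism which kills $a$ and $b$. For a stabilization, $C(p)$ is a simple chain equivalence, and we use $p$ to identify the two spaces.

\section{Maps and morphisms of triads} \label{secmaps}

\begin{lemma} \label{lemlift}
Every linear morphism lifts to a morphism of triads.
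\end{lemma}
\begin{proof}
Let $B_J$ be the commutator subgroup of the image of $R'$ in $F'_J$, and $B=B_\emptyset$. By the Magnus embedding, a linear morphism defines compatible homomorphisms $F_J\to F'_J/B_J$. We lift them to compatible homomorphisms $\psi_J:F_J\to F_J'$, by descending induction on $|J|$. Then $\psi_\emptyset$ is the required morphism.

For $|J|=2$, take any lift. For $|J|\leq1$, lift the image of each basis element of $F_J$ arbitrarily. Comparing with the $\psi_{J'}$ for $J'\supsetneq J$ gives a compatible family of elements of the $B_{J'}$. To correct the lift, it is enough to prove the following.
\begin{enumerate}
\item[(i)] The map $B_i\to B_{ij}\times B_{ik}$ is onto.
\item[(ii)] Every family $(b_1,b_2,b_3)\in B_1\times B_2\times B_3$ whose members agree in the $B_{ij}$ comes from $B$.
\end{enumerate}
We drop the primes. For (i), the subgroup $[R_k,R_k]$ maps onto $B_{ij}$ and trivially to $B_{ik}$, and symmetrically.

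For (ii), lifting $b_3$ reduces us to $b_3=1$. Then $b_2$ lies in the commutator subgroup of $R/R_2$ and in the kernel of $R/R_2\to R/R_2R_3$. This surjection splits because its target is free, so $b_2$ is in the image of $[R_3,R]\subset B\cap R_3$. We may thus assume $b_2=b_3=1$.

Let $G=R/R_1$, and let $U,U'$ be the images of $R_2,R_3$, so that $G=UU'$ and $b_1\in[G,G]\cap U\cap U'$. The group $G/[U,U']$ is a central extension of $G/U\times G/U'$ by $E=(U\cap U')/[U,U']$. The free groups $G/U$ and $G/U'$ lift to the commuting subgroups $U'/[U,U']$ and $U/[U,U']$. So the extension is a direct product, and its commutator subgroup meets $E$ trivially. Hence $b_1\in[U,U']$, and $b_1$ lifts to $[R_2,R_3]\subset B\cap R_2\cap R_3$.
\end{proof}

We use two facts from obstruction theory. First, two based maps from a $2$--complex are homotopic if they induce the same homomorphism on $\pi_1$ and chain homotopic maps on universal covers \cite{Wh1}. Second, two maps $h,h'$ from $X(\bF)$ which agree on $X^{(2)}$ have a difference cochain $c:V\to\pi_3$, and $h'$ is obtained from $h$ by pinching a sphere off each $3$--cell. Consequently
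\begin{equation}\label{eqdiff}
h'_*\rho(w)=h_*\rho(w)+c(Dw)\qquad\text{for }w\in\Omega.
\end{equation}

\begin{lemma} \label{lemmodif}
Let $\psi:\bF\to\bF'$ be a morphism, $(u_n)$ a basis of $F$, and $\omega_n\in\Omega'$. Then $\psi^\omega(u_n)=\omega_n\psi(u_n)$ defines a morphism. The maps $X(\psi)$ and $X(\psi^\omega)$ agree on $X^{(2)}$, and their difference cochain is $Du_n\mapsto\rho(\omega_n)$.
\end{lemma}
\begin{proof}
The homomorphisms $\psi^\omega$ and $\psi$ agree modulo each $R_i'$, which proves the first two assertions. For the last one, by naturality, we may assume that $\bF'$ is obtained from $\bF$ by adding free generators $\omega_n$ lying in all three subgroups, and that $\psi$ is the inclusion. Then $X(\bF')\simeq X(\bF)\vee\bigvee_nS^3$, and its $\pi_3$ is the direct sum of $\pi_3(X(\bF))$ and of the free module on the $\rho(\omega_n)$. The first component of the difference cochain vanishes, as the retraction killing the $\omega_n$ shows. The second is read on chains, where $D(\omega_nu_n)-Du_n=D\omega_n$.
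\end{proof}

\begin{proposition} \label{propfull}
Every based map $h:X(\bF)\to X(\bF')$ is homotopic to $X(\psi)$ for some morphism $\psi$.
\end{proposition}
\begin{proof}
Let $c:C\to C'$ be the chain map of $h$, with $c_0=\varphi$. We first deform $c$ into $C(f)$ for a linear morphism $f$.

Choose $f_{ij}:V_{ij}\to V_{ij}'$ with $\partial'f_{ij}=\varphi\partial$. The map $c_1-\bigoplus f_{ij}$ takes its values in the cycles. As $H_1(C')=0$, a chain homotopy makes $c_1=\bigoplus f_{ij}$.

Since $N'=L_1'+L_2'+L_3'$, the module $V_i'$ maps onto the fibre product of $V_{ij}'$ and $V_{ik}'$ over $\Lambda'$. So there are maps $f_i:V_i\to V_i'$ lifting $f_{ij}$ and $f_{ik}$, and $c_2-\bigoplus f_i$ takes its values in the cycles. We saw before \eqref{eqZ} that, for each $i$, every cycle is homologous to an element of $\ker(V_i'\to V_{ij}'\oplus V_{ik}')$. Adding to $f_i$ a map with values in this kernel, we may assume that $c_2-\bigoplus f_i$ takes its values in the boundaries. A chain homotopy then makes $c_2=\bigoplus f_i$. The identity $d_3c_3=c_2d_3$ now says that $f=c_3$ is a linear morphism, and $c=C(f)$.

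Lift $f$ to $\psi$ by Lemma~\ref{lemlift}. After a homotopy, $h$ and $X(\psi)$ agree on $X^{(2)}$. As $\rho$ is onto, Lemma~\ref{lemmodif} allows us to modify $\psi$ so that their difference cochain vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdegree}]
By Hopf's theorem on the degree \cite{Ep}, we may assume that $h$ maps the removed ball homeomorphically onto the removed ball, and $(\p X,\star)$ to $(\p X',\star')$. Its restriction to $\p X$ then sends $\rho(\zeta)$ to $\rho(\zeta')$, and it is homotopic to some $X(\psi)$ by Proposition~\ref{propfull}. Theorem~\ref{thEM} gives $\psi(\zeta)^{-1}\zeta'\in\Xi'$.

Since $[a,b]^{-1}=[a^{-1},aba^{-1}]$, we can write $\zeta'=\psi(\zeta)\prod_n[a_n,b_n]$, where each pair satisfies $a_n\in R_i'\cap R_j'$ and $b_n\in R_k'$ for some $k$. For each $n$, add the corresponding diagram $\cS_k$ to $\cD$, and send its generators to $a_n$ and $b_n$. The extended morphism sends the new boundary loop to $\zeta'$. The converse follows from \eqref{eqtop}.
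\end{proof}

\section{The obstruction} \label{secobs}

In this section, all triads come from diagrams.

\subsection{Exterior squares}

Define submodules $\cS\subset\cK$ of $\ext N$ by
$$\cK=\ker\Big(\ext N\to\bigoplus_i\ext N_i\Big),\qquad\cS=\sum_kP_k\wedge L_k.$$
For $l\in Z$, the element $l_1\wedge l_2=l_2\wedge l_3=l_3\wedge l_1$ lies in $\cK$.

\begin{lemma} \label{lemexact}
With the same signs as in $C$, the sequence
$$0\to\cK\to\ext N\to\bigoplus_i\ext N_i\to\bigoplus_{ij}\ext N_{ij}\to0$$
is exact. The group $\cK$ is generated by $\cS$ and the $l_1\wedge l_2$ for $l\in Z$.
\end{lemma}
\begin{proof}
Let $U,U'$ be subgroups of a free abelian group $M$ such that $M/U$, $M/U'$ and $M/(U+U')$ are free. Then $M$ has a basis containing bases of $U$ and $U'$. On such a basis, one reads two facts.
\begin{enumerate}
\item[(i)] The group $\ext M$ maps onto the fibre product of $\ext(M/U)$ and $\ext(M/U')$ over $\ext(M/(U+U'))$. The kernel is $U\wedge U'+(U\cap U')\wedge M$, which equals $U\wedge U'$ if $U+U'=M$.
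\item[(ii)] The kernel of $U\otimes U'\to\ext M$ is generated by the $e\otimes e$ for $e\in U\cap U'$.
\end{enumerate}
This applies to $L_i,L_j\subset N$, and to their images in $N_k$, which generate $N_k$.

The image of $\ext L_k$ in $\ext N_i$ maps onto $\ext N_{ij}$ and to zero in $\ext N_{ik}$. So the last map of the sequence is onto. Let $(m_1,m_2,m_3)$ be in its kernel. By (i) for $L_2,L_3\subset N$, we may assume $m_2=m_3=0$. By (i) in $N_1$, the element $m_1$ then lifts to $L_2\wedge L_3$, which vanishes in $\ext N_2$ and $\ext N_3$. This proves exactness.

By (i), an element of $\cK$ lies in $L_1\wedge L_2+P_3\wedge N=L_1\wedge L_2+P_3\wedge L_3$. Modulo $\cS$, it is thus the image of some $m\in L_1\otimes L_2$. By (ii) in $N_3$, the image of $m$ in $(L_1/P_2)\otimes(L_2/P_1)$ is a combination of tensors $e\otimes e$. Each of these is the image of $-l_1\otimes l_2$ for some $l\in Z$. Finally, $P_2\otimes L_2+L_1\otimes P_1$ maps into $\cS$.
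\end{proof}

Since $R$ is free, the formula $\delta([r,r'])=Dr\wedge Dr'$ defines an isomorphism $\delta:[R,R]/\gamma_3R\to\ext N$. By naturality, $\delta$ maps $\Omega\cap[R,R]$ into $\cK$.

\begin{proposition} \label{propGamma}
The map $\delta:\Omega\cap[R,R]\to\cK$ is onto. Via \eqref{eqGamma}, it induces an isomorphism of $\Lambda$--modules $\Gamma(A)\to\cK/\cS$, which sends $q([l])$ to $\varepsilon\,l_1\wedge l_2$ for a universal sign $\varepsilon$.
\end{proposition}
\begin{proof}
A pair in $P_k\times L_k$ defines a linear morphism from the triad of $\cS_k$. Lifting it by Lemma~\ref{lemlift}, we get $\delta(\Xi)=\cS$. Similarly, $l\in Z$ defines a linear morphism from the triad of $\mathcal P$, with $Da\mapsto l_1$ and $Db\mapsto l_2$. Let $\psi$ be a lift. The space of $\mathcal P$ is $S^2$, the map $X(\psi)$ represents $[l]$ for a suitable orientation of $S^2$, and $\rho([a,b])$ is the Hopf class up to sign, by \eqref{eqtop}. Hence $\rho(\psi[a,b])=\varepsilon q([l])$, while $\delta(\psi[a,b])=l_1\wedge l_2$. This proves the formula, and Lemma~\ref{lemexact} gives the surjectivity.

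For the injectivity, note that $A\simeq H^2_c(\widetilde X;\Z)$ is torsion free, where $\widetilde X$ is the universal cover. Indeed, a finitely supported $1$--cocycle modulo $n$ is the coboundary of a function on the vertices of $\widetilde X$. Lifting the values of this function to $\{0,\dots,n-1\}$ shows that $H^1_c(\widetilde X;\Z)\to H^1_c(\widetilde X;\Z/n)$ is onto, so $H^2_c(\widetilde X;\Z)$ has no $n$--torsion. It follows that the functionals $q(a)\mapsto u(a)^2$, for additive maps $u:A\to\Q$, separate the points of $\Gamma(A)$.

Such a $u$ extends to $C_2/d_3C_3$. It is thus given by additive maps $u_i:V_i\to\Q$ with $u_1+u_2+u_3=0$ on $V$. All three vanish on each $P_k$, so the functional $u_1\wedge u_2$ on $\ext N$ vanishes on $\cS$. For $l\in Z$, we have $u_2(l_1)=-u_2(l_3)=u_1(l_3)=-u_1(l_2)$. Therefore
$$(u_1\wedge u_2)(l_1\wedge l_2)=-u_1(l_2)u_2(l_1)=u_1(l_2)^2=u([l])^2.$$
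So all the above functionals factor through $\cK/\cS$.
\end{proof}

\subsection{The obstruction class}

Let $f:V\to V'$ be a linear morphism over an isomorphism, which we use to identify $\pi$ with $\pi'$. Assume $f(z)=z'$. For a lift $\psi$, the element $w(\psi)=\psi(\zeta)\zeta'^{-1}$ lies in $\Omega'\cap[R',R']$. Define
$$o(f)=[\delta(w(\psi))]\in\cK'_\pi.$$
We map $\cK'_\pi$ to $(V'\otimes V')_\pi$ by $x\wedge y\mapsto x\otimes y-y\otimes x$.

\begin{lemma} \label{lemobs}
\begin{enumerate}
\item[(i)] Let $g:F\to F'/\gamma_3R'$ be any homomorphism which induces $f$ and maps each $R_i$ into the image of $R_i'$. Then $\delta(g(\zeta)\zeta'^{-1})$ represents $o(f)$. In particular, $o(f)$ does not depend on $\psi$.
\item[(ii)] The image of $o(f)$ in $(V'\otimes V')_\pi$ is $(f\otimes f)\theta-\theta'$.
\item[(iii)] Every representative of $o(f)$ equals $\delta(w(\psi))$ for some lift $\psi$.
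\item[(iv)] An isomorphism of class two reductions induces an isomorphism $f$ of Lagrangian triples with $o(f)=0$. Conversely, every such $f$ comes from an isomorphism of class two reductions.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $u\mapsto\delta(g(u)\psi(u)^{-1})$ is a derivation, so it equals $\chi\circ D$ for a $\Lambda$--linear map $\chi:V\to\ext N'$. We must show that $\chi(z)\in I\cK'$. As $\chi(L_i)$ vanishes in $\ext N_i'$, the map $\chi$ induces a chain map from $V\to\bigoplus V_i\to\bigoplus V_{ij}$ to $\ext N'\to\bigoplus\ext N_i'\to\bigoplus\ext N_{ij}'$. The first complex is free, and the only homology of the second is $\cK'$, by Lemma~\ref{lemexact}. A chain homotopy therefore gives $\chi=\chi'+sd_3$, where $\chi'$ has values in $\cK'$. Now $d_3z=0$, and $z\in IV$ by \eqref{eqz}. Hence $\chi(z)=\chi'(z)\in I\cK'$.

(ii) Apply $\Theta$ to $\psi(\zeta)=w(\psi)\zeta'$ and use \eqref{eqTheta}.

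(iii) Replace $\psi$ by $\psi^\omega$ as in Lemma~\ref{lemmodif}, with $\omega_n\in\Omega'\cap[R',R']$. This is still a lift of $f$, and $\delta(w(\psi))$ changes by $\chi(z)$, where $\chi(Du_n)=\delta(\omega_n)$. By Proposition~\ref{propGamma}, $\chi$ can be any linear map $V\to\cK'$. The $y_n$ of \eqref{eqz} generate $\pi$, so $\chi(z)$ can be any element of $I\cK'$.

(iv) Derivations from $F$ to $\Lambda$--modules factor through $F/[R,R]$. So an isomorphism of class two reductions induces a bijective linear morphism $f$, with $f(L_i)=L_i'$ and $f(z)=z'$. By (i), $o(f)=0$, and by (ii), $f$ preserves the form. Conversely, if $o(f)=0$, then (iii) gives a lift $\psi$ with $\psi(\zeta)\equiv\zeta'$ modulo $\gamma_3R'$. For $|J|\leq1$, the quotient of $F_J$ by the image of $\gamma_3R$ has a filtration with graded pieces $\pi$, $N_J$ and $\ext N_J$, and $\psi$ is bijective on each piece. Thus $\psi$ induces an isomorphism $F/\gamma_3R\to F'/\gamma_3R'$ which maps the image of $R_i$ onto that of $R_i'$.
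\end{proof}

\begin{proposition} \label{propreal}
Assume that $C(f)$ is a chain equivalence and that $o(f)$ vanishes in $(\cK'/\cS')_\pi=\Gamma(A')_\pi$. Then $C(f)$ is induced by an orientation preserving homotopy equivalence $X\to X'$, which has the same torsion.
\end{proposition}
\begin{proof}
The class $o(f)$ has a representative in $\cS'$. By Lemma~\ref{lemobs}(iii) and Proposition~\ref{propGamma}, there is a lift $\psi$ with $\rho(w(\psi))=0$. So $X(\psi)$ sends $\rho(\zeta)$ to $\rho(\zeta')$, and it extends over the top cells of \eqref{eqtop}. The extension induces an isomorphism on $\pi_1$, the map $C(f)$ in degrees at most $3$, and the identity in degree $4$.
\end{proof}

\subsection{The obstruction group}

Set
$$\cO(\cD)=\ker\big(\cK_\pi\to(V\otimes V)_\pi\big).$$
By Lemma~\ref{lemobs}(ii), $o(f)\in\cO(\cD')$ whenever $(f\otimes f)\theta=\theta'$.

\begin{lemma} \label{lemstab}
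If $\cD''$ is a stabilization of $\cD$, then $p$ induces an isomorphism $\cO(\cD'')\to\cO(\cD)$.
\end{lemma}
\begin{proof}
It is enough to add one diagram $\cS_k$. Write $a,b$ for $Da,Db$. Decomposing the exterior square of $N\oplus\Lambda a\oplus\Lambda b$ gives
$$\cK''=\cK\oplus(L_k\otimes\Lambda a)\oplus(P_k\otimes\Lambda b)\oplus(\Lambda a\otimes\Lambda b).$$
The coinvariants of the three new summands are $L_k$, $P_k$ and $\Lambda$. They inject into the summands $(V\otimes\Lambda a)_\pi=V$, $(V\otimes\Lambda b)_\pi=V$ and $(\Lambda a\otimes\Lambda b)_\pi=\Lambda$ of $(V''\otimes V'')_\pi$.
\end{proof}

\begin{proposition} \label{propH6}
The order of every element of $\cO(\cD)$ is a power of two. If $\pi$ has no element of order two, then $\cO(\cD)\simeq H_6(\pi;\Z/2)$.
\end{proposition}
\begin{proof}
Assume first that $\pi$ has no element of order two. Then $\pi$ acts freely on the unordered pairs of elements of any free $\pi$--set. So the exterior and symmetric squares of a free $\Lambda$--module are free. In particular $0\to\ext V\to V\otimes V\to\Sym V\to0$ splits, and $(\ext V)_\pi$ injects into $(V\otimes V)_\pi$.

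The sequence $0\to N_J\to V_J\to I\to0$ splits over $\Z$. It gives the exact Koszul sequence
$$0\to\ext N_J\to\ext V_J\to V_J\otimes I\to\Sym I\to0,$$
whose middle terms are free. Setting $G_n=H_{n+2}(\pi;\Sym I)$, we get isomorphisms
\begin{equation}\label{eqG}
\ker\big((\ext N_J)_\pi\to(\ext V_J)_\pi\big)\simeq G_0,\qquad H_n(\pi;\ext N_J)\simeq G_n\quad(n\geq1).
\end{equation}
They commute with the maps given by the inclusions $J\subset J'$.

The image in $(\ext N)_\pi$ of an element of $\cO(\cD)$ lies in the subgroup $G_0$. This subgroup injects into $(\ext N_1)_\pi$, where $\cK_\pi$ maps to zero. Hence, with $M=\ext N/\cK$,
$$\cO(\cD)=\ker\big(\cK_\pi\to(\ext N)_\pi\big)=\mathrm{coker}\big(H_1(\pi;\ext N)\to H_1(\pi;M)\big).$$
By Lemma~\ref{lemexact} and \eqref{eqG}, there is an exact sequence
$$G_2^3\to G_2^3\to H_1(\pi;M)\to G_1^3\to G_1^3,$$
in which the outer maps are $(x_1,x_2,x_3)\mapsto(x_1-x_2,x_2-x_3,x_3-x_1)$. So $H_1(\pi;M)$ is an extension of the diagonal $G_1$ by $G_2$, and $H_1(\pi;\ext N)$ maps isomorphically onto this diagonal. Therefore $\cO(\cD)\simeq G_2=H_4(\pi;\Sym I)$.

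Finally, the decomposition $\Lambda=\Z\oplus I$ shows that the sequence
$$0\to\Sym I\to\Sym\Lambda\to\Lambda\to\Z/2\to0$$
is exact, where the middle map sends $gh$ to $g+h$ for $g,h\in\pi$. Its middle terms are free, so $H_4(\pi;\Sym I)\simeq H_6(\pi;\Z/2)$.

For an arbitrary $\pi$, invert $2$. Exterior and symmetric squares become direct summands of tensor squares, so they have no higher homology. The same argument gives $\cO(\cD)\otimes\Z[\frac12]=0$.
\end{proof}

\section{Proofs of the classification theorems} \label{secproofs}

The next lemma is the analogue of the splitting of homology under a degree one map.

\begin{lemma} \label{lemsplit}
Let $f:V\to V'$ be a linear morphism between the triples of two diagrams, over the identity of $\pi$, such that $(f\otimes f)\theta=\theta'$. Then $\cT$ is an orthogonal sum $\cT'\oplus\cT^0$, where $\cT^0$ is carried by $\ker f$, and $f$ is the projection.
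\end{lemma}
\begin{proof}
Define $s:V'\to V$ by $\langle su,v\rangle=\langle u,fv\rangle$. The hypothesis on $\theta$ says that $fs=\mathrm{id}$. So $s$ is isometric, $\partial s=\partial'$, and $V=sV'\oplus\ker f$. We have $\langle sV',\ker f\rangle=0$, and the opposite pairing vanishes too because $\ker f\subset N$. Finally $sL_i'\subset L_i^\perp=L_i$, so that $L_i=sL_i'\oplus(L_i\cap\ker f)$.
\end{proof}

\begin{lemma} \label{lemacyclic}
Assume moreover that $C(f)$ is a chain equivalence. Then, after adding copies of the triples of the $\cS_k$, the summand $\cT^0$ becomes a sum of such triples.
\end{lemma}
\begin{proof}
In this proof, $V$, $V_J$, $L_i$ and $P_k$ refer to $\cT^0$. The form on $V$ is nonsingular and skew-hermitian, the $L_i$ are Lagrangians with sum $V$, and the $V_J$ are stably free. The complex $0\to V\to\bigoplus V_i\to\bigoplus V_{ij}\to0$ is exact.

The map $L_k\to V_{ij}$ is onto, so some submodule $Q\subset L_k$ maps isomorphically onto $V_{ij}$. The form identifies $P_k=(L_i+L_j)^\perp$ with the dual of $Q$. Hence $P_k\oplus Q$ is hyperbolic, and it is an orthogonal summand of $V$. The modules $L_i$ and $L_j$ contain $P_k$ and are orthogonal to it, so they project onto $P_k$. Similarly $L_k$ projects onto $Q$. We have split off a triple which depends only on $k$ and $Q$. For $Q=\Lambda^n$, it is the sum of $n$ copies of the triple of $\cS_k$. As $Q\simeq V_{ij}$ is stably free, this summand has the required property.

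Do this for $k=1,2,3$. In the remaining summand, $V_{ij}=0$ and $P_k=0$ for all $k$, so $V\to V_i\oplus V_j$ is an isomorphism. By exactness, $V\to V_1\oplus V_2\oplus V_3$ is also an isomorphism. So every $V_k$ vanishes, and $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Assume (N). Lemma~\ref{lemobs}(iv) gives an isomorphism $f$ of Lagrangian triples with torsion $\tau$ and $o(f)=0$. This is (L), and Proposition~\ref{propreal} gives (H).

Assume (H). By Theorem~\ref{thdegree}, after a stabilization of $\cD$, there is a morphism $\psi_0:\bF\to\bF'$ with $\psi_0(\zeta)=\zeta'$ which induces the restriction of the homotopy equivalence to $\p X$. Let $f_0$ be its linear morphism. As the top cells correspond, $C(f_0)$ is a chain equivalence with torsion $\tau$. We have $o(f_0)=0$, so $(f_0\otimes f_0)\theta=\theta'$.

Apply Lemmas~\ref{lemsplit} and~\ref{lemacyclic}. We stabilize $\cD$ further, sending the new generators to $1$ under $\psi_0$. We obtain a stabilization $\cD''$ of $\cD'$ and an isomorphism $f:\cT\to\cT''$ with $pf=f_0$. Its torsion is $\tau$, since $C(p)$ is simple.

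The class $o(f)$ lies in $\cO(\cD'')$. If $\psi$ lifts $f$, then $p\psi$ lifts $f_0$, so that $p_*o(f)=o(f_0)=0$. By Lemma~\ref{lemstab}, $o(f)=0$. Lemma~\ref{lemobs}(iv) now gives (N).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlinear}]
Let $f:\cT\to\cT'$ be an isomorphism, so that $o(f)\in\cO(\cD')$ and $A\simeq A'$. By Proposition~\ref{propH6}, $o(f)$ vanishes in case (a), and its image in $\Gamma(A')_\pi$ vanishes in case (b). Conclude with Proposition~\ref{propreal} and Theorem~\ref{thmain}.
\end{proof}

\section{An example} \label{secex}

We prove Theorem~\ref{thex}. Let $\pi=(\Z/2)^3$. Kasprowski, Powell and Ruppik \cite{KPR} observed that $\Gamma(\pi_2)_\pi$ can have torsion for this group; we need a torsion element of a particular form.

Let $W$ be a compact $4$--manifold built with handles of index at most $2$ from a presentation of $\pi$ with three generators. Let $E_2\xrightarrow{d}E_1\to\Lambda$ be its chain complex and $(x_1,x_2,x_3)$ the basis of $E_1$. Set $N_0=dE_2$, so that $E_1/N_0=I$, and
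$$M=H^2(W;\Lambda)=\mathrm{coker}(d^*:E_1^*\to E_2^*).$$

\begin{lemma} \label{lemtorsion}
There are $\sigma\in\Gamma(E_2^*)$ and $s=s\tr\in(E_1^*\otimes E_1^*)_\pi$ such that the image of $\sigma$ in $(E_2^*\otimes E_2^*)_\pi$ is $(d^*\otimes d^*)s$, and the image of $\sigma$ in $\Gamma(M)_\pi$ is not zero.
\end{lemma}
\begin{proof}
For a lattice $E$ with an action of $\pi$, let $\cB(E)=(E^*\otimes E^*)^\pi$ be the group of invariant integral bilinear forms. If $E$ is $\Lambda$--free, the norm map identifies $(E^*\otimes E^*)_\pi$ with $\cB(E)$. The norms of the elements of $\Gamma(E^*)$ are then the symmetric forms $s$ such that $s(x,tx)$ is even for all basis elements $x$ and all $t\neq1$.

For symmetric $s\in\cB(E_1)$, set
$$\nu(s)=\big(s(x_n,tx_n)\bmod2\big)_{1\leq n\leq3,\ t\neq1}\in(\Z/2)^{21}.$$
The homomorphism $\nu$ is onto. It vanishes on the forms $u+u\tr$ and on the norms from $\Gamma(E_1^*)$. The function $x\mapsto s(x,tx)\bmod2$ is additive and invariant. So it factors through $(E_1/2)_\pi=H_1(\pi;\Z/2)$, and it vanishes on $N_0$. Hence, for every $s$, the form $s(d\cdot,d\cdot)$ is the norm of some $\sigma\in\Gamma(E_2^*)$.

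Suppose that all these $\sigma$ vanish in $\Gamma(M)_\pi$. The kernel of $\Gamma(E_2^*)\to\Gamma(M)$ is generated by the $q(d^*\xi)$ and the $d^*\xi\otimes\eta+\eta\otimes d^*\xi$. So, for each $s$,
$$s(dc,dc')=s_0(dc,dc')+u(dc,c')+u(dc',c)\qquad(c,c'\in E_2),$$
where $\nu(s_0)=0$ and $u$ is an invariant pairing on $E_1\times E_2$. Taking $c'\in\ker d$ shows that $u$ descends to an element of $\cB(N_0)$. Thus $\nu$ is onto on the group of pairs $(s,u)$ such that $s\in\cB(E_1)$ is symmetric, $u\in\cB(N_0)$, and $s=u+u\tr$ on $N_0$. We bound this image in three steps.

First, the pairs in which $u$ is a norm form a subgroup of index at most the order of the Tate group $\p H^0(\pi;N_0^*\otimes N_0^*)$. By dimension shifting, this group is $H^4(\pi;\Z)$. Such a $u$ extends to $E_1$. Subtracting $u+u\tr$ from $s$ does not change $\nu(s)$, and it leaves a form which vanishes on $N_0\times N_0$.

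Second, a form vanishing on $N_0\times N_0$ induces an invariant pairing on $I\times N_0$. This pairing is a norm on a subgroup of index at most the order of $\p H^0(\pi;I^*\otimes N_0^*)=H^3(\pi;\Z)$. It then extends to an invariant pairing $u'$ on $I\times E_1$. Subtracting $u'+u'{}\tr$ leaves a form which comes from $\cB(I)$.

Third, $\cB(I)$ has rank $7$, since $I\otimes\Q$ is a sum of seven distinct rational characters.

The groups $H^3(\pi;\Z)$ and $H^4(\pi;\Z)$ are killed by $2$, so the product of their orders is $|H^3(\pi;\Z/2)|=2^{10}$. The image has therefore at most $2^{17}$ elements, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thex}]
Let $X_0=\partial(W\times[0,1])$ be the double of $W$. Choose a diagram of $X_0$, to which $\cT,V,L_i,A,\zeta$ now refer. The exact sequence of the pair $(W\times[0,1],X_0)$ is split by the inclusion $W\subset X_0$. It shows that $M=H_3(W\times[0,1],X_0;\Lambda)$ is a direct summand of $A$, on which the intersection form vanishes.

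By \eqref{eqZ}, the map $E_2^*\to M\subset A$ lifts to linear maps $l_i:E_2^*\to L_i$ with sum zero, and there are linear maps $e_k:E_1^*\to P_k$ such that
$$l_1d^*=e_3-e_2,\qquad l_2d^*=e_1-e_3.$$
Let $V_0\subset N$ be generated by the $P_k$ and the images of the $l_i$. We claim that $\langle\cdot,\cdot\rangle$ vanishes on $V_0$. Indeed, $P_k$ is orthogonal to $L_i+L_j$, which contains $V_0$. Further, the universal cover of $X_0$ is a closed trisected manifold. By \cite{FKSZ} or \cite[Section~8]{FM}, the intersection number there of two classes $[l]$ and $[l']$ is, up to sign, that of $l_i$ and $l_j'$ in the central surface, for $i\neq j$. So the remaining pairings vanish because $M$ is isotropic.

Take $\sigma$ and $s$ from Lemma~\ref{lemtorsion}. Write $\sigma=\sum\pm q(\xi_n)$ and set $\kappa=\sum\pm l_1(\xi_n)\wedge l_2(\xi_n)\in\cK$. The image of $\kappa$ in $(V\otimes V)_\pi$ is
$$(l_1\otimes l_2-l_2\otimes l_1)(d^*\otimes d^*)s=\sum_{k\bmod3}(e_k\otimes e_{k+1}-e_{k+1}\otimes e_k)s.$$
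Since $s=s\tr$, this is also the image of an element of $\sum P_k\wedge P_{k+1}\subset\cS$. Subtracting this element from $\kappa$, we get $\kappa_0\in\cK$ whose class lies in the obstruction group. By Propositions~\ref{propGamma} and~\ref{propH6}, the image of $\kappa_0$ in $\Gamma(A)_\pi$ is a torsion element. It is not zero, because it is the image of $\pm\sigma$ and $M$ is a direct summand of $A$.

By construction, $\kappa_0=\sum_na_n\wedge b_n$, where each pair $(a_n,b_n)$ lies in $V_0$ and is the image of $(Da,Db)$ under a linear morphism from one of the diagrams of Subsection~\ref{subgenusone}. Let $Y$ be the connected sum of these diagrams and $X=X_0\sharp Y$. The triple of $X$ is an orthogonal sum $\cT\oplus\mathcal U$, and the chosen morphisms define a linear map $v:\mathcal U\to V_0$. By Lemma~\ref{lemlift}, the linear morphism $f_0=(\mathrm{id},v):\cT\oplus\mathcal U\to\cT$ has a lift $\psi_0$ which sends the boundary loop to $\zeta w$, with $\delta(w)=\kappa_0$. So $o(f_0)=[\kappa_0]$, and $f_0$ preserves $\theta$ by Lemma~\ref{lemobs}(ii).

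Lemma~\ref{lemsplit} splits $\cT\oplus\mathcal U$ as the sum of $\cT$ and $\ker f_0=\{(-vu,u)\}$. The projection from $\ker f_0$ to $\mathcal U$ matches the Lagrangians, and it is isometric because $V_0$ is isotropic. We thus obtain an automorphism $f$ of $\cT\oplus\mathcal U$ with $pf=f_0$.

Suppose that a based map $h:X\to X$ induces the same chain homotopy class as $f$. Compose it with the map $X\to X_0$ which collapses $Y$. After a homotopy, this composite agrees on $X^{(2)}$ with $X(\psi_0):\p X\to X_0$. The first map kills the boundary sphere of $\p X$, and the second sends it to $\rho(w)$. By \eqref{eqdiff} and \eqref{eqz}, $\rho(w)$ vanishes in $\pi_3(X_0)_\pi$.

Now Whitehead's sequence for the universal cover of $X_0$ presents $\pi_3(X_0)$ as the quotient of $\Gamma(A)$ by the inverse of the intersection form. This is a nonzero invariant element of a lattice, so it has infinite order in $\Gamma(A)_\pi$. Hence the torsion subgroup of $\Gamma(A)_\pi$ injects into $\pi_3(X_0)_\pi$. This is a contradiction, since $\rho(w)$ is the image of $\kappa_0$.

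Finally, $f$ does not lift to the class two reduction, by Lemma~\ref{lemobs}(iv) and Proposition~\ref{propreal}.
\end{proof}

\begin{thebibliography}{BCGM23}

\bibitem[AGK18]{AGK}
A.~Abrams, D.~Gay, and R.~Kirby, \emph{Group trisections and smooth $4$--manifolds}, Geometry \& Topology \textbf{22} (2018), 1537--1545.

\bibitem[BB08]{BB}
H.~J. Baues and B.~Bleile, \emph{Poincar\'e duality complexes in dimension four}, Algebraic \& Geometric Topology \textbf{8} (2008), 2355--2389.

\bibitem[BCGM23]{BCGM}
F.~Ben~Aribi, S.~Courte, M.~Golla, and D.~Moussard, \emph{Multisections of higher-dimensional manifolds}, arXiv:2303.08779 (2023).

\bibitem[Coh73]{Co}
M.~M. Cohen, \emph{A course in simple-homotopy theory}, Graduate Texts in Mathematics, vol.~10, Springer, 1973.

\bibitem[EM10]{EM}
G.~Ellis and R.~Mikhailov, \emph{A colimit of classifying spaces}, Advances in Mathematics \textbf{223} (2010), 2097--2113.

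\bibitem[Eps66]{Ep}
D.~B.~A. Epstein, \emph{The degree of a map}, Proceedings of the London Mathematical Society (3) \textbf{16} (1966), 369--383.

\bibitem[FKSZ18]{FKSZ}
P.~Feller, M.~Klug, T.~Schirmer, and D.~Zemke, \emph{Calculating the homology and intersection form of a $4$--manifold from a trisection diagram}, Proceedings of the National Academy of Sciences \textbf{115} (2018), 10869--10874.

\bibitem[FM19]{FM}
V.~Florens and D.~Moussard, \emph{Torsions and intersection forms of $4$--manifolds from trisection diagrams}, arXiv:1901.04734 (2019).

\bibitem[GK16]{GK}
D.~Gay and R.~Kirby, \emph{Trisecting $4$--manifolds}, Geometry \& Topology \textbf{20} (2016), 3097--3132.

\bibitem[HK88]{HK}
I.~Hambleton and M.~Kreck, \emph{On the classification of topological $4$--manifolds with finite fundamental group}, Mathematische Annalen \textbf{280} (1988), 85--104.

\bibitem[KPR20]{KPR}
D.~Kasprowski, M.~Powell, and B.~Ruppik, \emph{Homotopy classification of $4$--manifolds with finite abelian $2$--generator fundamental groups}, arXiv:2005.00274 (2020).

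\bibitem[LC19]{LC}
P.~Lambert-Cole, \emph{Trisections, intersection forms and the Torelli group}, arXiv:1901.10834 (2019).

\bibitem[MS21]{MS}
D.~Moussard and T.~Schirmer, \emph{The algebraic topology of $4$--manifolds multisections}, arXiv:2111.09071 (2021).

\bibitem[St\"o89]{St}
R.~St\"ohr, \emph{On elements of order four in certain free central extensions of groups}, Mathematical Proceedings of the Cambridge Philosophical Society \textbf{106} (1989), 13--28.

\bibitem[Tan21]{Ta}
H.~Tanimoto, \emph{Homology of relative trisection and its application}, arXiv:2101.11493 (2021).

\bibitem[Tur78]{Tu}
V.~Turaev, \emph{Intersections of loops in two-dimensional manifolds}, Matematicheskii Sbornik \textbf{106} (1978), 566--588.

\bibitem[Wal70]{Wa}
F.~Waldhausen, \emph{On mappings of handlebodies and of Heegaard splittings}, Topology of Manifolds (Athens, Georgia, 1969), Markham, 1970, 205--211.

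\bibitem[Whi49]{Wh1}
J.~H.~C. Whitehead, \emph{Combinatorial homotopy II}, Bulletin of the American Mathematical Society \textbf{55} (1949), 453--496.

\bibitem[Whi50]{Wh2}
J.~H.~C. Whitehead, \emph{A certain exact sequence}, Annals of Mathematics (2) \textbf{52} (1950), 51--110.

\end{thebibliography}
\end{document}
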